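\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Corollary]{corollary}
\newcommand{\opt}{{\sf OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Exponents for Shortest Cycles\\ With Monotone Submodular Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a cheapest cycle in an undirected graph with $n$ vertices and $m$ edges, when the cost is a monotone submodular function of the vertices or of the edges. Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis [SODA 2023] obtained a $(1+\eps)$-approximation in time $(nm)^{\log_2(1/\eps)+\Oh(1)}$ and showed that the exponent is optimal up to a constant factor.

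We give a $(1+\eps)$-approximation that makes $\Oh(n(2m)^k)$ oracle queries, where $k=\lceil\log_2(1+1/\eps)\rceil$, and spends $\Oh(kn)$ time per query. We also prove that $\Omega(m^k)$ queries are necessary for every fixed $\eps<1$, even with randomization. For edge costs we determine the exponent of $n$ to within one for every $\eps<1$, and exactly on two infinite sequences of intervals. In particular, the ratio $2^k/(2^k-1)$ has query complexity $\Theta(n^{2k+1})$. The hard cost functions for this bound come from the independence polynomial. For vertex costs we lower the exponent of $n$ from $3\log_2(1/\eps)+\Oh(1)$ to $1.441\log_2(1/\eps)+\Oh(1)$, and show that it is at least $\frac43\log_2(1/\eps)-\Oh(1)$.
\end{abstract}

\section{Introduction}

Replacing additive costs by monotone submodular ones usually makes an easy graph problem hard to approximate. For shortest $(s,t)$-paths, spanning trees and perfect matchings, an algorithm that makes polynomially many value queries must lose a polynomial factor~\cite{GKTW}. Shortest cycles are an exception. Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis~\cite{FGKLS} showed that a cycle of cost at most $(1+\eps)\opt$ can be found in time $n^{\Oh(\log1/\eps)}$, and that $n^{\Omega(\log1/\eps)}$ queries are necessary.

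These two bounds leave the degree of the polynomial open. The algorithm of~\cite{FGKLS} branches $nm$ ways to depth $\lceil\log_2(1/\eps)\rceil$, while the lower bound is $n^{\log_2(1/\eps)-\Oh(1)}$. On dense graphs the upper bound is thus roughly the cube of the lower bound. We improve both sides, and in several settings we make them agree up to a constant factor.

Throughout the paper $0<\eps<1$, and we write
\[
\delta=\frac{\eps}{1+\eps},\qquad k=\lceil\log_2(1+1/\eps)\rceil,\qquad \xi=2^k\delta .
\]
Thus $k\ge2$ and $1\le\xi<2$, and $\xi=1$ means that $1+\eps=2^k/(2^k-1)$. A \emph{cost function} is a nonnegative monotone submodular function on the vertices or on the edges of a graph, given by a value oracle. Our basic algorithm handles both kinds of costs.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a deterministic algorithm that, given a graph $G$, a cost function $f$, a set $R\subseteq V(G)$ meeting some cycle, and $\eps$, finds a cycle $C$ such that $f(C)\le(1+\eps)f(C^*)$ for every cycle $C^*$ that meets $R$. It makes $\Oh(|R|(2m)^k)$ queries and spends $\Oh(kn)$ time per query.
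\end{restatable}

Taking for $R$ the set $V(G)$, or any feedback vertex set, gives a $(1+\eps)$-approximation. The same method speeds up the exact algorithm of~\cite{FGKLS} for integer costs.

\begin{restatable}{corollary}{corexact}\label{cor:exact}
For an integer-valued cost function, a cycle of cost $\opt$ can be found with $\Oh\big(n(2m)^{\lceil\log_2(\opt+2)\rceil}\big)$ queries.
\end{restatable}

The main theorem of~\cite{FGKLS} is stated for vertex costs. For these we can do better on dense graphs. Let $\varphi=(1+\sqrt5)/2$, and note that $1/\log_2\varphi<1.441$.

\begin{restatable}{theorem}{thmgolden}\label{thm:golden}
For vertex costs, a $(1+\eps)$-approximation can be computed deterministically with $\Oh\big((3n)^{\lceil\log_\varphi(1+1/\eps)\rceil+2}\big)$ queries and $\Oh(n)$ time per query.
\end{restatable}

The constants hidden above are absolute. In the next three theorems $\eps$ is fixed and the constants may depend on it. All our lower bounds hold for randomized algorithms with success probability $2/3$.

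\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Computing a $(1+\eps)$-approximation requires
\begin{enumerate}
\item[(i)] $\Omega(n^k)$ queries for either kind of costs, even on planar graphs of treewidth two;
\item[(ii)] $\Omega(n^{2k})$ queries for edge costs;
\item[(iii)] $\Omega\big(n^{4\lfloor\frac13\log_2(1+1/\eps)\rfloor}\big)$ queries for vertex costs.
\end{enumerate}
\end{restatable}

Table~\ref{tab} compares these results with the bounds given by the proofs in~\cite{FGKLS}, where edge costs are handled by subdividing the edges. We know of no other improvement of those bounds.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
Costs & Base of the power & Fomin et al.~\cite{FGKLS} & This paper\\ \hline
vertex or edge & $m$ & $1\le c\le2$ & $c=1$\\
edge & $n$ & $1\le c\le4$ & $c=2$\\
vertex & $n$ & $1\le c\le3$ & $4/3\le c<1.441$
\end{tabular}
\caption{Bounds on the coefficient $c$ of $\log_2(1/\eps)$ in the optimal exponent.}\label{tab}
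\end{table}

Theorem~\ref{thm:lower} accounts for the factor $m^k$ in Theorem~\ref{thm:main}. The remaining factor $|R|$ pays for guessing one vertex of the optimal cycle, and one might expect to avoid it. Our main lower bound shows that this is impossible in general.

\begin{restatable}{theorem}{thmtight}\label{thm:tight}
Suppose that $\xi\le1.01$. For either kind of costs and all integers $1\le s\le t$, there is a graph with $m=\Theta(st)$ edges and a feedback vertex set $R$ of size $\Theta(s)$ on which a $(1+\eps)$-approximation requires $\Omega(|R|m^k)$ queries as $t\to\infty$. For edge costs the graph has $\Theta(t)$ vertices.
\end{restatable}

Together with two refinements of the algorithm, the lower bounds give exact exponents.

\begin{restatable}{theorem}{thmexact}\label{thm:exact}
For edge costs on $n$-vertex graphs, the query complexity of a $(1+\eps)$-approximation is $\Omega(n^{2k})$ and $\Oh(n^{2k+1})$. It is $\Theta(n^{2k+1})$ if $\xi\le1.01$, and $\Theta(n^{2k})$ if $\xi\ge3/2$.

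On graphs of treewidth at most $w$, for any fixed $w\ge2$, the query complexity is $\Theta(n^k)$ for every $\eps$ and either kind of costs.
\end{restatable}

For example, with edge costs the ratios $8/5$, $4/3$, $5/4$ and $8/7$ take $\Theta(n^4)$, $\Theta(n^5)$, $\Theta(n^6)$ and $\Theta(n^7)$ queries, respectively. We do not determine the exact exponent for edge costs when $1.01<\xi<3/2$, nor the optimal coefficient in the last row of Table~\ref{tab}.

Our algorithms build on two ideas from~\cite{FGKLS}: growing a tree in the manner of Dijkstra's algorithm, and recursing after conditioning the cost on a guessed piece of the optimal cycle. Examining the cycles closed by the non-tree edges of a search tree goes back to Itai and Rodeh~\cite{IR}. For Theorem~\ref{thm:main} we keep a single root throughout the recursion, and we measure progress against the best cycle found rather than against $\opt$. Theorem~\ref{thm:golden} adds an unbalanced branching rule, in which all but $2n$ of the branches make two steps of progress.

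The method of hiding one cheap cycle among many is also from~\cite{FGKLS}, and parts (i) and (ii) of Theorem~\ref{thm:lower} sharpen the construction given there. Theorem~\ref{thm:tight} needs a different construction, because no small vertex set may meet all candidate cycles. We take the difference of two evaluations of the independence polynomial of an auxiliary graph. One of them is the polynomial that Shearer~\cite{Shearer} introduced for the Lov\'asz local lemma; see also Scott and Sokal~\cite{SS}.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:alg} presents the algorithms. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Theorems~\ref{thm:tight} and~\ref{thm:exact} in Section~\ref{sec:tight}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Input graphs are finite, simple and undirected, and contain a cycle. We identify a subgraph with its vertex set or its edge set, according to the ground set of the cost function $f$, and we let $\opt$ be the minimum cost of a cycle. Arithmetic operations on costs take unit time. A cycle of cost $U$ is a $(1+\eps)$-approximation if and only if $U-\opt\le\delta U$.

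We write $X+u$ for $X\cup\{u\}$ and $X-u$ for $X\setminus\{u\}$. A set function $f$ is \emph{monotone} if $X\subseteq Y$ implies $f(X)\le f(Y)$, and \emph{submodular} if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y$. As is well known, it suffices to check submodularity for pairs of the form $X+u$, $X+v$ with distinct $u,v\notin X$. The two properties together give
\begin{equation}\label{eq:basic}
f(A\cup B)+f(A\cup B')\ge f(A)+f(K)\qquad\text{whenever }K\subseteq B\cup B'.
\end{equation}

\section{Faster approximation schemes for shortest cycles}\label{sec:alg}

Each procedure in this section has a root $v$ and works inside the connected component of $v$. Let $T$ be a tree containing $v$. For $x\in V(T)$, let $T_x$ be the $(v,x)$-path in $T$. For a neighbor $y$ of $x$ in $G$, let $P_{xy}$ be the subgraph obtained from $T_x$ by adding $y$ and the edge $xy$. When $T$ spans the component, an ordered pair $(x,y)$ of its vertices is an \emph{exit} if $xy\in E(G)\setminus E(T)$.

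\begin{lemma}\label{lem:tree}
Given $v$ and a subgraph $A$, one can compute with $\Oh(m)$ queries a spanning tree $T$ of the component of $v$ with the following properties.
\begin{enumerate}
\item[(i)] Every cycle through $v$ contains $P_{xy}$ for some exit $(x,y)$.
\item[(ii)] If $(x,y)$ is an exit and $U$ is at most the cost of the fundamental cycle of $xy$, then
\[U-f(A\cup P_{xy})\le\tfrac12\,(U-f(A)).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the single vertex $v$. Among the edges $xy$ with $x\in V(T)$ and $y\notin V(T)$, repeatedly add one that minimizes $f(A\cup P_{xy})$. Each edge needs at most one query.

Call $f(A\cup T_y)$ the label of $y$. The labels are nondecreasing in the order of insertion, because each candidate in a step either was a candidate in the previous step or extends the path just created. It follows that
\[
f(A\cup T_y)\le f(A\cup P_{xy})\qquad\text{for all adjacent }x,y.
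\]
Indeed, if $y$ was inserted before $x$, then its label is at most $f(A\cup T_x)\le f(A\cup P_{xy})$. Otherwise $xy$ was a candidate when $y$ was inserted.

The fundamental cycle of $xy$ lies in $P_{xy}\cup T_y$. So \eqref{eq:basic} gives $2f(A\cup P_{xy})\ge f(A)+U$, which is (ii). For (i), follow the cycle from $v$ up to and including its first edge outside $T$.
\end{proof}

To \emph{record} a cycle means to query its cost and keep it if it is the cheapest so far. Each of our algorithms outputs the cheapest cycle recorded during its whole run.

\medskip
\begin{algorithm}[H]
\If{$j\ge1$}{
compute the tree $T$ of Lemma~\ref{lem:tree} for $v$ and $A$\;
record all fundamental cycles of $T$\;
\lForEach{exit $(x,y)$}{call $\textsc{Search}(v,A\cup P_{xy},j-1)$}
}
\caption{$\textsc{Search}(v,A,j)$}
\end{algorithm}

\begin{lemma}\label{lem:search}
$\textsc{Search}(v,A,j)$ makes $\Oh((2m)^j)$ queries. Let $C^*$ be a cycle through $v$ that contains $A$, and let $U$ be at most the cost of every recorded cycle. Then $U-f(C^*)\le2^{-j}(U-f(A))$.
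\end{lemma}
\begin{proof}
At most $\sum_{i<j}(2m)^i$ calls have a positive last parameter, and each makes $\Oh(m)$ queries. We prove the inequality by induction on $j$. For $j=0$ it holds by monotonicity. For $j\ge1$, choose an exit with $P_{xy}\subseteq C^*$. The induction hypothesis and Lemma~\ref{lem:tree}(ii) give
\[
U-f(C^*)\le2^{1-j}\big(U-f(A\cup P_{xy})\big)\le2^{-j}(U-f(A)).\qedhere
\]
\end{proof}

\thmmain*
\begin{proof}
Run $\textsc{Search}(v,\emptyset,k)$ for every $v\in R$, and let $U$ be the cost of the output. If $C^*$ meets $R$, then $U-f(C^*)\le2^{-k}U\le\delta U$ by Lemma~\ref{lem:search}, so $U\le(1+\eps)f(C^*)$. Every queried set has size $\Oh(kn)$. If the candidate edges are kept in a heap, the other work also fits in $\Oh(kn)$ time per query.
\end{proof}

\corexact*
\begin{proof}
For $j=1,2,\dots$, run $\textsc{Search}(v,\emptyset,j)$ for all $v$, and stop as soon as the best recorded cost $U$ is less than $2^j$. Then $U-\opt\le2^{-j}U<1$, so $U=\opt$. If $2^j\ge\opt+2$, then $U\le2^j\opt/(2^j-1)<2^j$, so the algorithm stops by this round.
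\end{proof}

In some cases the choice of the root can be made cheaper.

\begin{lemma}\label{lem:refine}
For fixed $\eps$, a $(1+\eps)$-approximation can be computed with
\begin{enumerate}
\item[(i)] $\Oh(n^{2k})$ queries for edge costs, if $\xi\ge3/2$;
\item[(ii)] $\Oh(n^k)$ queries on graphs of bounded treewidth, and $\Oh(n^{k+1/2})$ queries on planar graphs.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Sort the edges by nondecreasing individual cost, and let $G_0$ consist of the longest prefix that contains no $4$-cycle. Then $G_0$ has $\Oh(n^{3/2})$ edges~\cite{KST}. Unless $G_0$ is a forest, apply Theorem~\ref{thm:main} to it with $R=V(G_0)$. This takes $\Oh(n^{1+3k/2})$ queries, which is $\Oh(n^{2k})$ as $k\ge2$. It suffices if $G_0$ contains an optimal cycle.

If $G_0\ne G$, record a $4$-cycle closed by the first edge outside $G_0$. For each edge $e$ outside $G_0$, run $\textsc{Search}(v,\{e\},k-1)$ from an end $v$ of $e$. These calls make $\Oh(m^k)$ queries in total. Let $U$ be the cost of the output. By subadditivity, the recorded $4$-cycle shows that $f(\{e\})\ge U/4$ for all $e$ outside $G_0$. If an optimal cycle contains such an edge, then Lemma~\ref{lem:search} gives $U-\opt\le2^{1-k}\cdot\frac34U\le\delta U$.

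(ii) These graphs have $\Oh(n)$ edges and a set $R$ of $\Oh(n^\alpha)$ vertices whose removal leaves components with at most $2n/3$ vertices. Here $\alpha=0$ for bounded treewidth~\cite{RS}, and $\alpha=1/2$ for planar graphs~\cite{LT}. Run $\textsc{Search}(v,\emptyset,k)$ for all $v\in R$, and recurse on the components of $G-R$. Every cycle meets $R$ or lies in one component, so the algorithm is correct. The top level makes $\Oh(n^{k+\alpha})$ queries. The component sizes satisfy $\sum_i n_i^{k+\alpha}\le\frac23n^{k+\alpha}$, so the bounds for successive levels decrease geometrically.
\end{proof}

We turn to vertex costs. The additional saving comes from the fact that an edge between two vertices already paid for is free.

\thmgolden*
\begin{proof}
We may assume that $G$ is connected. Let $\beta=1/\varphi$, so that $\beta+\beta^2=1$ and $\beta>1/2$. We define a procedure $\textsc{Vertex-Search}(v,A,j)$, which does nothing when $j\le0$.

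For $j\ge1$ it computes the tree $T$ of Lemma~\ref{lem:tree} and records its fundamental cycles. For each exit $(x,y)$, let $x'=x'(x,y)$ be a neighbor of $y$ other than $x$ that minimizes $f(A\cup T_{x'})$. Such a neighbor exists because $y$ is incident with an edge of $T$. The graph $T_x\cup P_{x'y}$ connects $x$ to $y$ without using $xy$. Adding $xy$ therefore closes a cycle, and all vertices of this cycle lie in $P_{xy}\cup T_{x'}$. The procedure records this cycle too.

Let $U_0$ be the least cost of the cycles just recorded. Put $b=U_0-f(A)$ and $\sigma(B)=U_0-f(A\cup B)$. If $b\le0$, the procedure stops. By Lemma~\ref{lem:tree}(ii) and \eqref{eq:basic}, every exit satisfies
\begin{equation}\label{eq:two}
\sigma(P_{xy})\le b/2\qquad\text{and}\qquad\sigma(P_{xy})+\sigma(T_{x'})\le b.
\end{equation}
Call a vertex $z$ \emph{light} if $\sigma(T_z)>\beta b$. The procedure calls itself with the following arguments:
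\begin{enumerate}
\item[(a)] $(v,A\cup T_x,j-1)$ for each vertex $x$ that is not light;
\item[(b)] $(v,A\cup P_{xy},j-1)$ for each exit such that $x$ is light and $x'$ is not;
\item[(c)] $(v,A\cup P_{xy},j-2)$ for each exit such that $x'$ is light.
\end{enumerate}
Each of these calls $(v,A',j-i)$ satisfies
\begin{equation}\label{eq:progress}
U_0-f(A')\le\beta^i(U_0-f(A)).
\end{equation}
For (a) this holds by definition. For (b) and (c) it follows from the first and the second inequality in \eqref{eq:two}, respectively. Since $\beta^i<1$, inequality \eqref{eq:progress} stays true when $U_0$ is replaced by a smaller number.

Let $C^*\supseteq A$ be a cycle through $v$, and let $U$ be at most the cost of every recorded cycle. We claim that
\[
U-f(C^*)\le\beta^j\max\{U-f(A),0\}.
\]
This is clear if $j\le0$ or $U\le f(A)$. Otherwise $b>0$, and we choose an exit with $P_{xy}\subseteq C^*$. One of (a), (b), (c) applies to $x$ or to this exit, and gives a call with $A'\subseteq C^*$. The claim follows from \eqref{eq:progress} by induction. Hence running $\textsc{Vertex-Search}(v,\emptyset,\lceil\log_\varphi(1/\delta)\rceil)$ for all $v$ gives a $(1+\eps)$-approximation.

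In a call of type (b), the vertex $x$ is the only light neighbor of $y$. So there are at most $2n$ calls of types (a) and (b), and at most $n^2$ of type (c). Let $N_j$ be the maximum number of calls with positive parameter in a recursion started at $j$. Then $N_j=0$ for $j\le0$, and $N_j\le1+2nN_{j-1}+n^2N_{j-2}$ for $j\ge1$. By induction, $N_j\le(3n)^{j-1}$. Each such call makes $\Oh(n^2)$ queries, spending $\Oh(n)$ time on each, and there are $n$ roots.
\end{proof}

\section{Lower bounds}\label{sec:lower}

It is convenient to describe a cost function by its distance from the maximum. A \emph{slack function} is a nonnegative, nonincreasing set function $d$ such that
\begin{equation}\label{eq:S}
d(X+u)+d(X+v)\le d(X)+d(X+u+v)\qquad\text{for all distinct }u,v\notin X.\tag{S}
\end{equation}
If $d$ is a slack function, then $d(\emptyset)-d$ is a cost function. We say that $d$ \emph{halves at $X$} if $d(X+u)\le d(X)/2$ for all $u\notin X$. For a nonnegative, nonincreasing function, \eqref{eq:S} holds automatically if $d$ halves at $X$, and also if one of $d(X+u)$, $d(X+v)$ is zero. We use these two facts without further comment.

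Some vertices or edges will be declared \emph{free}. The cost function ignores them, and we leave them out of the ground set.

\begin{lemma}\label{lem:adversary}
Let $\mathcal C$ be a family of cycles of $G$, and let $d$ and $d_C$, for $C\in\mathcal C$, be slack functions. Suppose that
\begin{enumerate}
\item[(i)] $d_C(\emptyset)=d(\emptyset)$, $d_C(C)>\delta\,d(\emptyset)$, and $d_C$ vanishes on all cycles other than $C$;
\item[(ii)] for every set $X$, at most $c$ cycles $C\in\mathcal C$ have $d_C(X)\ne d(X)$.
\end{enumerate}
Then a $(1+\eps)$-approximation on $G$ requires at least $(2|\mathcal C|/3-1)/c$ queries.
\end{lemma}
\begin{proof}
By (i), the only acceptable output for the cost function $d(\emptyset)-d_C$ is $C$. Consider an algorithm that makes at most $Q$ queries. By averaging, we can fix its random choices so that it succeeds for at least $2|\mathcal C|/3$ of these functions. Run it with the cost function $d(\emptyset)-d$. By (ii), the run is the same for all but at most $cQ$ of the functions $d(\emptyset)-d_C$, and its output is acceptable for at most one of them. Hence $2|\mathcal C|/3\le cQ+1$.
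\end{proof}

\begin{lemma}\label{lem:point}
Let $d$ be a slack function and let $d(C)=0$. Suppose that $d(C-u)=1$ and $d(C-u+v)=0$ for all $u\in C$ and $v\notin C$. Then the function $d_C$ obtained by changing the value at $C$ to $1$ is a slack function.
\end{lemma}
\begin{proof}
The function is still nonincreasing. The left side of \eqref{eq:S} changes only if one of its two sets is $C$, and then the other set has value zero.
\end{proof}

\thmlower*
\begin{proof}
\textbf{Construction for (i).}
Take a cycle of length $k$ (two parallel edges if $k=2$), and replace each edge by a \emph{bundle} of $t$ parallel edges. Let $\mathcal C$ consist of the $t^k$ cycles with one edge in each bundle. Put $d(X)=2^{k-1-|X|}$ if $|X|<k$ and $X$ has at most one edge in each bundle, and $d(X)=0$ otherwise. This function halves at every set and vanishes on all cycles. Lemma~\ref{lem:point} applies to each $C\in\mathcal C$, and $\delta\,d(\emptyset)=\xi/2<1$.

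Now subdivide every edge. Let the subdivision vertex, or one of the two new edges, play the role of the old edge, and declare everything else free. The resulting graph is simple and planar, and has treewidth two and $k(t+1)$ vertices. Lemma~\ref{lem:adversary} with $c=1$ gives the bound $\Omega(t^k)$.

\medskip\noindent\textbf{Construction for (ii).}
Use the same functions with bundles of size $t^2$. Represent a bundle between $a$ and $a'$ by a new copy of $K_{t,t}$, and join $a$ to one side and $a'$ to the other side by free edges. The free edges form disjoint stars, and contracting these stars restores the multigraph. Hence the non-free edges of any cycle contain a cycle of the multigraph. They also determine the cycle, because the free edges form a forest. Each member of $\mathcal C$ extends to a cycle of the new graph. So Lemma~\ref{lem:adversary} gives the bound $\Omega(t^{2k})$ on $k(2t+1)$ vertices.

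\medskip\noindent\textbf{Construction for (iii).}
Let $b=\lfloor\frac13\log_2(1/\delta)\rfloor$; we may assume that $b\ge1$. Take free vertices $z_0,\dots,z_b$ and the edge $z_0z_b$. For each $i\in\{1,\dots,b\}$ add a \emph{block} with four new layers $V_1,\dots,V_4$ of $t$ vertices each. Join consecutive sets in the sequence $\{z_{i-1}\},V_1,V_2,V_3,V_4,\{z_i\}$ completely. Let $\mathcal C$ consist of the $t^{4b}$ cycles that use $z_0z_b$ and exactly one vertex of every layer.

Fix a block. For a vertex set $X$, let $x_j=\min\{|X\cap V_j|,2\}$ and
\[
\psi(x)=8-3x_1-2x_2-2x_3-3x_4+x_1x_3+x_1x_4+x_2x_4 .
\]
This polynomial is invariant under reversing $x$. We claim that $X\mapsto\max\{\psi(x),0\}$ is a slack function.

The slope of $\psi$ in $x_2$ is $x_4-2\le0$. The slope in $x_1$ is $x_3+x_4-3$. It is positive only for $x_3=x_4=2$, and there $\psi=x_1-2\le0$. So the function is nonincreasing. To check \eqref{eq:S}, assume that both terms on its left side are positive. If $X+u+v$ has the same vector $x$ as $X+u$ or $X+v$, then \eqref{eq:S} follows from monotonicity. Otherwise it holds because $\psi$ is multilinear of degree two with nonnegative quadratic coefficients. This proves the claim.

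Next, the function vanishes on every cycle within the block together with $z_{i-1}$ and $z_i$. A cycle through $z_{i-1}$ has $x\ge(2,1,0,0)$. A cycle that avoids $z_{i-1}$ and meets $V_1$ has $x\ge(2,2,0,0)$ or $x\ge(1,2,1,0)$. Cycles meeting $V_4$ are symmetric, and the remaining cycles have $x\ge(0,2,2,0)$. At all four vectors, $\psi\le0$.

Let $D$ be the product of these functions over all blocks. It is a slack function. Indeed, for $u,v$ in the same block \eqref{eq:S} is inherited, and for $u,v$ in different blocks it reduces to $(\alpha-\alpha')(\lambda-\lambda')\ge0$ for numbers $\alpha\ge\alpha'$ and $\lambda\ge\lambda'$. Hence $d=\max\{D-1,0\}$ is a slack function as well.

For $C\in\mathcal C$, $u\in C$ and $v\notin C$, direct evaluation gives $D(C-u)=2$, $D(C)=1$ and $D(C+v)=0$. By \eqref{eq:S}, $D(C-u+v)\le1$. So Lemma~\ref{lem:point} applies to $d$ and $C$. A cycle that is not within a block uses $z_0z_b$ and meets every layer, so $d$ vanishes on all cycles. Finally, $\delta\,d(\emptyset)=\delta(8^b-1)<1$. Lemma~\ref{lem:adversary} with $c=1$ gives the bound $\Omega(t^{4b})$.
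\end{proof}

\section{Tight lower bound}\label{sec:tight}

In this section we prove Theorem~\ref{thm:tight}. The candidate cycles will have $2k+1$ edges and slack about $2^{-k}$, so a typical edge may reduce the slack only by a factor of about $\sqrt2$. At this rate \eqref{eq:S} is no longer automatic. We first construct a slack function $g$ that decays at this rate and vanishes on all cycles. We then adjust it on sets of one size, which makes room for hiding a cheap cycle.

\medskip\noindent\textbf{Construction of $G$ and $H$.}
Let $\ell=2k+1\ge5$. The graph $G$ consists of disjoint nonempty vertex sets $V_1,\dots,V_\ell$, indexed modulo $\ell$, and all edges between $V_i$ and $V_{i+1}$ for every $i$. These edges form the \emph{layer} $E_i$. Let $\mathcal C$ be the family of cycles with exactly one vertex in each $V_i$. They are induced cycles of $G$.

Two distinct edges \emph{conflict} if they lie in the same layer and share a vertex, or if they lie in consecutive layers and share no vertex. Let $H$ be the graph on $E(G)$ in which conflicting edges are adjacent, and let $N(u)$ be the neighborhood of $u$ in $H$.

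\begin{lemma}\label{lem:conflict}
\textup{(i)} Every $C\in\mathcal C$ is independent in $H$, and every edge outside $C$ conflicts with at most two edges of $C$.
\textup{(ii)} If $K$ is a cycle of $G$ with fewer than $\ell$ edges, then $H[K]$ contains a cycle of length at least four.
\end{lemma}
\begin{proof}
(i) Independence is immediate. Let $e_i$ be the edge of $C$ in $E_i$. An edge $v\in E_i\setminus C$ can conflict only with $e_{i-1}$, $e_i$ and $e_{i+1}$. If it conflicts with $e_i$, then it shares a vertex with $e_{i-1}$ or $e_{i+1}$, and so does not conflict with that edge.

(ii) The cycle $K$ misses some layer, and any two layers together form an edge cut. So $K$ has an even number of edges in every layer. The layers that it uses are consecutive.

\smallskip\noindent\textsl{Case 1: $K$ uses one layer.} Then consecutive edges of $K$ conflict, and $|K|\ge4$.

\smallskip\noindent\textsl{Case 2: $K$ uses several layers, and $|K\cap E_i|\ge4$ for some $i$.} Take two edges $e,e'$ of $K$ from one layer next to $E_i$. Each shares a vertex with at most one edge of $K\cap E_i$. So two edges of $K\cap E_i$ conflict with both $e$ and $e'$, which gives a $4$-cycle in $H$.

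\smallskip\noindent\textsl{Case 3: $K$ has exactly two edges in each of $j\ge2$ layers.} Then $K$ consists of two internally disjoint paths $e_1\cdots e_j$ and $e'_1\cdots e'_j$ with common ends, both crossing these layers in order. The conflicts $e_1e'_1$, $e_je'_j$, and $e_ie'_{i+1}$, $e'_ie_{i+1}$ for $i<j$ form a cycle of length $2j$.
\end{proof}

\noindent\textbf{Construction of $g$.}
Let $r=1/\sqrt2$, $p=1-r$ and $q=\sqrt2-1$. We will use the identities
\[
q=\frac pr=\frac r{1+r}=1-2p .
\]
For $X\subseteq E(G)$, define
\[
Z(X)=\sum_{I}(-p)^{|I|}\qquad\text{and}\qquad W(X)=q^\ell\sum_I r^{|I|},
\]
where $I$ ranges over the subsets of $X$ that are independent in $H$. For $u\notin X$ we have
\begin{equation}\label{eq:rec}
Z(X+u)=Z(X)-pZ(X\setminus N(u)),\qquad W(X+u)=W(X)+rW(X\setminus N(u)).
\end{equation}
Call $X$ \emph{good} if $Z(Y)>0$ for all $Y\subseteq X$. For good $X$ and $u\notin X$, let
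\[
\omega(X)=\frac{W(X)}{Z(X)},\qquad
\rho(u,X)=\frac{Z(X+u)}{Z(X)}=1-p\,\frac{Z(X\setminus N(u))}{Z(X)} .
\]
Part (i) of the next lemma is the known log-submodularity of Shearer's polynomial~\cite{Shearer,SS}. We include its short proof.

\begin{lemma}\label{lem:shearer}
Let $X$ be good and $u\notin X$.
\begin{enumerate}
\item[(i)] $\rho(u,X)\le\rho(u,Y)$ for all $Y\subseteq X$. In particular $\rho(u,X)\le r$, and $X+u$ is good if $Z(X+u)>0$.
\item[(ii)] If $X+u$ is good, then $\omega(X+u)\ge\omega(X)/q$.
\end{enumerate}
Moreover, no good set contains a cycle of $H$ of length at least four.
\end{lemma}
\begin{proof}
(i) We use induction on $|X|$; note that $\rho(u,\emptyset)=r$. List $X\cap N(u)$ as $w_1,\dots,w_j$, with the elements of $Y$ first. Then
\[
\frac{Z(X)}{Z(X\setminus N(u))}=\prod_{i=1}^j\rho\big(w_i,(X\setminus N(u))\cup\{w_1,\dots,w_{i-1}\}\big).
\]
All factors are positive. By induction they are at most $r$, and each factor with $w_i\in Y$ is at most the corresponding factor in the product for $Y$. So the product is at most $Z(Y)/Z(Y\setminus N(u))$, which gives (i).

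(ii) Let $j=|X\cap N(u)|$. We have $Z(X)\le r^jZ(X\setminus N(u))$ by (i), and $W(X)\le(1+r)^jW(X\setminus N(u))$ by \eqref{eq:rec}. Therefore $0<\rho(u,X)\le1-pr^{-j}$, and
\[
\frac{\omega(X+u)}{\omega(X)}\ge\frac{1+r(1+r)^{-j}}{1-pr^{-j}}.
\]
For $j=0$ and $j=1$ the right side equals $1/q$. For $j\ge2$ its numerator is at least $1$ and its denominator is at most $1-2p=q$.

For the last statement, note that $Z$ is decreasing on good sets by (i). So if $Y$ is good and $a\notin Y$ has a neighbor $a'\in Y$, then $\rho(a,Y)\le1-p/\rho(a',Y-a')$. This gives $\rho(a,Y)\le1-p/r=2p$. If in addition $a'$ has a neighbor in $Y$, it gives $\rho(a,Y)\le1-p/(2p)=1/2$.

Now suppose that a good set $Y+a$, with $a\notin Y$, contains a cycle of length at least four through $a$. Let $v,w$ be the neighbors of $a$ on this cycle. The two bounds give $\rho(v,Y-v)\le1/2$ and $\rho(w,Y-v-w)\le2p$. Hence $Z(Y)\le pZ(Y-v-w)\le pZ(Y\setminus N(a))$. By \eqref{eq:rec}, $Z(Y+a)\le0$, a contradiction.
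\end{proof}

Starting from the empty set and adding one element at a time, we obtain
\begin{equation}\label{eq:size}
Z(X)\le r^{|X|}\quad\text{and}\quad\omega(X)\ge q^{\ell-|X|}\qquad\text{for every good }X.
\end{equation}
Define $g(X)=\max\{Z(X)-W(X),0\}$ if $X$ is good, and $g(X)=0$ otherwise. By Lemma~\ref{lem:shearer},
\begin{equation}\label{eq:step}
g(X+u)\le rZ(X)\big(1-\omega(X)/q\big)\qquad\text{whenever }u\notin X\text{ and }g(X+u)>0.
\end{equation}

\begin{lemma}\label{lem:g}
The function $g$ is a slack function. It halves at every set of size at least $\ell-2$. It vanishes on all sets of size at least $\ell$ and on all cycles of $G$.
\end{lemma}
\begin{proof}
By \eqref{eq:step}, $g$ is nonincreasing. The inequality $r(1-\omega/q)\le(1-\omega)/2$ is equivalent to $\omega\ge(2r-1)/(2r+1)=q^2$. So $g$ halves at every good $X$ with $\omega(X)\ge q^2$, and by \eqref{eq:size} at every $X$ with $|X|\ge\ell-2$. Also by \eqref{eq:size}, $g(X)=0$ when $|X|\ge\ell$. Cycles with fewer than $\ell$ edges are not good, by Lemmas~\ref{lem:conflict} and~\ref{lem:shearer}.

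It remains to prove \eqref{eq:S} when $g(X+u),g(X+v)>0$ and $\omega(X)<q^2$. Write
\[
\Delta F=F(X)+F(X+u+v)-F(X+u)-F(X+v).
\]
If $u$ and $v$ conflict, then $\Delta Z=\Delta W=0$ by \eqref{eq:rec}. Otherwise $\Delta Z=p^2Z(Y)$ and $\Delta W=r^2W(Y)$, where $Y=X\setminus(N(u)\cup N(v))$, and $\omega(Y)\le\omega(X)<q^2=p^2/r^2$. In both cases $\Delta Z\ge\Delta W$. Thus
\[
g(X+u)+g(X+v)-g(X)\le Z(X+u+v)-W(X+u+v)\le g(X+u+v).
\]
The last inequality holds also when $X+u+v$ is not good, because then $Z(X+u+v)\le0$ by Lemma~\ref{lem:shearer}(i).
\end{proof}

\noindent\textbf{Constructions of $d$ and $d_C$.}
An independent set of size $\ell-i$, where $0\le i\le\ell$, is good, and its value under $g$ is $a_i=r^{\ell-i}(1-q^i)$. Put
\[
\gamma=2a_2-a_3,\qquad\eta=\tfrac12(a_3+a_4-a_5),\qquad\theta=a_2+\eta-\gamma .
\]
In units of $r^{\ell-2}=\sqrt2\cdot2^{-k}$, the values are as follows.
\begin{center}\small
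\begin{tabular}{ccccccc}
$a_2$&$a_3$&$a_4$&$a_5$&$\gamma$&$\eta$&$\theta$\\ \hline
$2\sqrt2-2$&$8\sqrt2-10$&$24\sqrt2-32$&$84\sqrt2-116$&$6-4\sqrt2$&$37-26\sqrt2$&$29-20\sqrt2$\\
$0.8284$&$1.3137$&$1.9411$&$2.7939$&$0.3431$&$0.2304$&$0.7157$
\end{tabular}
\end{center}
In particular $a_3-a_2<a_4-a_3<a_5-a_4$, and
\begin{equation}\label{eq:numbers}
0<\eta<\gamma<2\eta<\theta<a_2,\qquad\theta=(29\sqrt2-40)\,2^{-k}>1.01\cdot2^{-k}.
\end{equation}
If $|X|=\ell-1$ and $X$ contains no cycle of $G$, define
\[
d(X)=\min\Big\{\gamma,\ \tfrac12\min_{u\in X}g(X-u)\Big\}.
\]
For all other sets, let $d(X)=g(X)$. Thus $d$ vanishes on all cycles and on all sets of size at least $\ell$.

\begin{lemma}\label{lem:d}
The function $d$ is a slack function. If $C\in\mathcal C$, $S\subseteq C$, $|S|=\ell-2$ and $v\notin C$, then $d(S)=a_2$ and $\eta\le d(S+v)\le\gamma$.
\end{lemma}
\begin{proof}
The function $d$ agrees with $g$ on sets of size at most $\ell-2$, and it halves at sets of size at least $\ell-2$. So it is nonincreasing, and we need to check \eqref{eq:S} only when $|X|=\ell-3$ and $g(X+u),g(X+v)>0$. By \eqref{eq:step} and \eqref{eq:size},
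\begin{align*}
g(X+u)+g(X+v)-g(X)&\le Z(X)\big(2r-1-(2r/q-1)\,\omega(X)\big)\\
&\le r^{\ell-3}\big(2r-1-(2r/q-1)\,q^3\big)=\gamma,
\end{align*}
where the second step uses $\gamma>0$. By Lemma~\ref{lem:g}, the left side is also at most $g(X+u+v)$. Since $g$ halves at sets of size $\ell-2$, we have $d(X+u+v)\ge\min\{\gamma,g(X+u+v)\}$. This proves \eqref{eq:S}.

The set $S$ is independent, so $d(S)=a_2$. The edge $v$ has an end outside $C$, so $S+v$ contains no cycle. As $\eta<\gamma$, it remains to show that $g\ge2\eta$ on all subsets of $S+v$ of size $\ell-2$. For $S$ itself this is in \eqref{eq:numbers}. Any other such subset has the form $I+v$, where $I\subseteq C$ has size $\ell-3$. By Lemma~\ref{lem:conflict}(i), $v$ has $j\le2$ neighbors in $I$. Then $\rho(v,I)=1-pr^{-j}>0$, so $I+v$ is good. By \eqref{eq:rec}, adding $v$ changes $Z-W$ by the same amount at $I$ as at $I\setminus N(v)$, and the latter set stays independent when $v$ is added. Hence
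\[
g(I+v)\ge a_3-(a_{3+j}-a_{2+j})\ge a_3-(a_5-a_4)=2\eta.\qedhere
\]
\end{proof}

For $C\in\mathcal C$, define
\[
h_C(X)=\begin{cases}\theta&\text{if }X\subseteq C,\\ \eta&\text{if }|X\setminus C|=1,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad d_C=\max\{d,h_C\}.
\]

\begin{lemma}\label{lem:dC}
The function $d_C$ is a slack function. If $d_C(X)\ne d(X)$, then $|X\setminus C|\le1$ and $|X\cap C|\ge\ell-1$.
\end{lemma}
\begin{proof}
Suppose that $h_C(X)>d(X)$. Then $|X\setminus C|\le1$. If $|X\cap C|\le\ell-2$, choose $S$ of size $\ell-2$ with $X\cap C\subseteq S\subseteq C$. By Lemma~\ref{lem:d}, we have $d(X)\ge d(S)>\theta$ if $X\subseteq C$, and $d(X)\ge d(S+v)\ge\eta$ if $X\setminus C=\{v\}$. Both contradict $h_C(X)>d(X)$. This proves the second statement.

Adding an edge of $C$ does not change $h_C$, and adding any other edge at least halves it. So $h_C$ is a slack function. It follows that $d_C$ is nonincreasing, and that \eqref{eq:S} holds whenever the same one of $d$ and $h_C$ attains the maximum at both $X+u$ and $X+v$.

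In the remaining case we may assume that $h_C(X+u)>d(X+u)$ and $d(X+v)>h_C(X+v)$. The first inequality gives $|(X+u)\cap C|\ge\ell-1$. The second gives $d(X+v)>0$, so $|X|\le\ell-2$. Therefore $|X|=\ell-2$ and $X+u\subseteq C$. Since $h_C(X+v)<d(X+v)\le\gamma<\theta$, we have $v\notin C$. Consequently
\[
d_C(X+u)+d_C(X+v)\le\theta+\gamma=a_2+\eta=d(X)+h_C(X+u+v),
\]
which implies \eqref{eq:S}.
\end{proof}

\thmtight*
\begin{proof}
We check the conditions of Lemma~\ref{lem:adversary}. We have $d_C(\emptyset)=d(\emptyset)=1-q^\ell<1$, and $d_C(C)=\theta>\delta$ by \eqref{eq:numbers}. Since $C$ is induced, every other cycle has a vertex outside $C$, and hence two edges outside $C$. So $d_C$ vanishes on it.

If $d_C(X)\ne d(X)$, then by Lemma~\ref{lem:dC} we have $|X|\le\ell+1$, and $X\cap C$ is obtained from $X$ by deleting at most one edge. The set $X\cap C$ has at least $\ell-1$ edges, so it determines $C$. Thus we may take $c=\ell+2$, and $\Omega(\prod_i|V_i|)$ queries are required.

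Let $|V_i|=s$ for $i=1,3,\dots,2k+1$, and $|V_i|=t$ for $i=2,4,\dots,2k$. Then $G$ has $\Theta(t)$ vertices and $m=2kst+s^2=\Theta(st)$ edges. The union $R$ of the odd-indexed sets is a feedback vertex set of size $(k+1)s$. Finally, $\prod_i|V_i|=s(st)^k=\Omega(|R|m^k)$.

For vertex costs, subdivide every edge, let the new vertex play the role of that edge, and declare the old vertices free. This doubles $m$, and $R$ remains a feedback vertex set.
\end{proof}

\thmexact*
\begin{proof}
The upper bounds are Theorem~\ref{thm:main} with $R=V(G)$ and Lemma~\ref{lem:refine}. The lower bounds are parts (i) and (ii) of Theorem~\ref{thm:lower}, and Theorem~\ref{thm:tight} with $s=t$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For fixed $\eps$, approximating a shortest cycle with monotone submodular costs takes $m^{\log_2(1/\eps)+\Oh(1)}$ queries, and for infinitely many ratios our bound $\Oh(nm^k)$ is optimal up to a constant factor on dense graphs with edge costs. Three gaps remain.

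The first concerns vertex costs on dense graphs, where the coefficient of $\log_2(1/\eps)$ in the exponent of $n$ lies between $4/3$ and $1/\log_2\varphi$. We do not know whether either bound is the truth.

The second concerns edge costs. For each $k$, the exponent drops from $2k+1$ to $2k$ as $\xi$ goes from $1.01$ to $3/2$. Does it drop at a single point, or do fractional exponents occur?

Finally, Theorem~\ref{thm:tight} covers only feedback vertex sets of size $\Oh(\sqrt m)$, so the price of choosing the root in sparse graphs is not settled. On planar graphs our bounds are $\Omega(n^k)$ and $\Oh(n^{k+1/2})$. By the duality noted in~\cite{FGKLS}, closing this gap would also determine the query complexity of submodular minimum cut in planar multigraphs.

\begin{thebibliography}{9}

\bibitem{FGKLS}
{\sc F.~V. Fomin, P.~A. Golovach, T.~Korhonen, D.~Lokshtanov, and G.~Stamoulis}, {\em Shortest cycles with monotone submodular costs}, in Proceedings of SODA 2023; arXiv:2211.04797.

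\bibitem{GKTW}
{\sc G.~Goel, C.~Karande, P.~Tripathi, and L.~Wang}, {\em Approximability of combinatorial problems with multi-agent submodular cost functions}, in Proceedings of FOCS 2009, pp.~755--764.

\bibitem{IR}
{\sc A.~Itai and M.~Rodeh}, {\em Finding a minimum circuit in a graph}, SIAM J. Comput., 7 (1978), pp.~413--423.

\bibitem{KST}
{\sc T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an}, {\em On a problem of K.~Zarankiewicz}, Colloq. Math., 3 (1954), pp.~50--57.

\bibitem{LT}
{\sc R.~J. Lipton and R.~E. Tarjan}, {\em A separator theorem for planar graphs}, SIAM J. Appl. Math., 36 (1979), pp.~177--189.

\bibitem{RS}
{\sc N.~Robertson and P.~D. Seymour}, {\em Graph minors. II. Algorithmic aspects of tree-width}, J. Algorithms, 7 (1986), pp.~309--322.

\bibitem{SS}
{\sc A.~D. Scott and A.~D. Sokal}, {\em The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys., 118 (2005), pp.~1151--1261.

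\bibitem{Shearer}
{\sc J.~B. Shearer}, {\em On a problem of Spencer}, Combinatorica, 5 (1985), pp.~241--245.

\end{thebibliography}
\end{document}
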